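\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Level Densities of $\beta$-Ensembles in Polynomial Time]{Level Densities of $\beta$-Ensembles with Arbitrary Weights: Evaluation in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\beta=1,2,4$, the level density and the gap probabilities of an $n$-dimensional ensemble reduce to determinants and Pfaffians of size $O(n)$, whatever the weight. We show that evaluation in polynomial time is possible for every $\beta>0$. For an arbitrary positive weight on a finite subset of the real line, a deterministic algorithm computes the partition function, the level density, and the distribution of each level to relative error $\varepsilon$, in time polynomial in $1/\varepsilon$ and the length of the input. Exact samples can be drawn in expected polynomial time. Continuous weights, including the Gaussian and Laguerre weights with prescribed gaps, are treated by discretization. The proof combines an inequality for superposition and decimation with a compression of the interaction between an interval and its complement. It also shows that powers of the Vandermonde determinant are approximated by matrix product states of polynomial bond dimension.
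\end{abstract}

\maketitle

\section{Introduction}

A weight $w$ on the real line and an exponent $\beta>0$ define an ensemble of $n$ levels, with joint probability density and partition function
\[
P(x_1,\ldots,x_n)=\frac{|\Delta(x_1,\ldots,x_n)|^\beta}{n!\,Z_n(w)}\prod_{j=1}^n w(x_j),\qquad
Z_n(w)=\frac1{n!}\int_{\R^n}|\Delta|^\beta\prod_{j=1}^n w(x_j)\,dx_j .
\]
Here $\Delta$ is the Vandermonde determinant. We write $N(x)=\#\{j:x_j\le x\}$ and $\bar N=\E N$. The level density $\rho=\bar N'$ and the generating function $E(x;\xi)=\E(1-\xi)^{n-N(x)}$ are ratios of partition functions:\footnote{The bracket $\llbracket\mathcal P\rrbracket$ equals $1$ if $\mathcal P$ holds and $0$ if it does not.}
\begin{equation}\label{eq:ratios}
\rho(x)=w(x)\,\frac{Z_{n-1}\big(|x-\cdot\,|^\beta w\big)}{Z_n(w)},\qquad
E(x;\xi)=\frac{Z_n\big((1-\xi\llbracket\,\cdot>x\rrbracket)\,w\big)}{Z_n(w)} .
\end{equation}
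The same is true of the higher correlation functions and of the probability that a given set contains no level. Even for a classical ensemble, therefore, one has to evaluate $Z_n$ at weights that are not classical. This paper is about the cost of doing so as $n$ grows.

\subsection{The classical values of $\beta$}
For $\beta=1,2,4$, the integral $Z_n(w)$ is a determinant or a Pfaffian of size $O(n)$, and the correlation functions are expressed by orthogonal or skew-orthogonal polynomials \cite{Forrester,Mehta}. This reduction, which is valid for every weight, underlies the numerical methods reviewed in \cite{B10}. For the Gaussian and Laguerre weights, Bornemann \cite{B2} brought the resulting level densities to a short form in terms of wave functions and derived their soft-edge expansions. He explained the duality between $\beta=1$ and $\beta=4$ by the decimation identities of Forrester and Rains \cite{FR}.

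The question we address is whether the other values of $\beta$ admit any reduction of polynomial size that applies to all weights.

\subsection{Earlier work for general $\beta$}
For even $\beta$ the partition function is a hyperdeterminant \cite{LT}, and for square integers it is a hyperpfaffian \cite{Sinclair}. These formulae do not give polynomial algorithms. The classical weights have tridiagonal models \cite{DE}, which provide fast sampling but no relative accuracy for rare events. For polynomial potentials, Gautier, Bardenet, and Valko \cite{GBV} proposed a Markov chain on tridiagonal matrices and observed fast mixing in experiments.

The closest published result known to us is due to Anari, Liu, Oveis Gharan, and Vinzant \cite{ALOV}. They give a randomized approximation scheme for determinantal measures raised to a power at most $1$, which covers discrete weights in the range $0<\beta\le2$. (The underlying log-concavity has recently been applied to the Gaussian ensembles, in the same range, by Zhang \cite{Zhang}.) The restriction on the power cannot be dropped for general determinantal measures, since for large powers approximation is NP-hard \cite{Ohsaka}. General methods for one-dimensional systems require decaying interactions, and for power laws they give quasi-polynomial bounds \cite{AKKK}.

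\subsection{Evaluation in polynomial time}
We state the main result for a weight on a finite set $X\subset\R$ of \emph{sites}. In that case
\[
Z_n(w)=\sum_{A\subset X,\ |A|=n}|\Delta(A)|^\beta\prod_{x\in A}w(x),
\]
and $\rho(x)$ is the probability that the site $x$ is occupied. In all statements about algorithms, $\beta>0$ is a fixed number whose digits can be computed in polynomial time, for instance a rational number.

\begin{theorem}\label{thm:main}
Let the sites and the positive values of $w$ be rational numbers of total bit length $L$, let $1\le n\le|X|$, and let $0<\varepsilon<1$.
\begin{itemize}
\item[(a)] A deterministic algorithm computes $Z_n(w)$ to relative error $\varepsilon$ with
\[
O\big((L/\varepsilon)^{C(\beta+1/\beta)}\big)
\]
bit operations, where $C$ is an absolute constant.
\item[(b)] The same holds for each value of the level density and of the correlation functions, for the probability that a given set of sites is empty, and for each probability $\prob(N(x)=k)$.
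\item[(c)] A randomized algorithm draws an exact sample of the ensemble in expected time polynomial in $L$.
\end{itemize}
\end{theorem}

There is no hypothesis on the weight or on the position of the sites. The ensemble may have any number of cuts, the sites may cluster on widely different scales, and the weight may oscillate on the scale of the level spacing. To our knowledge, no polynomial scheme of this generality, randomized or not, was known for $\beta>2$ with $\beta\ne4$, and no deterministic one for $\beta\notin\{1,2,4\}$.

For continuous weights we obtain the following consequence.

\begin{theorem}\label{thm:cont}
Let $w$ be carried by finitely many disjoint bounded intervals with rational endpoints, on each of which $0<\sup w\le2\inf w<\infty$. Let $x$ and $\xi\le1$ be rational. Then
\[
Z_n(w),\qquad \rho(x)/w(x)\ \text{ (if $w(x)>0$)},\qquad E(x;\xi),\qquad \prob(N(x)=k)
\]
can be computed deterministically to relative error $\varepsilon$ from polynomially many integrals of $w$ over intervals, each given to relative error $\varepsilon/(Cn)$. The time is polynomial in $n$, $1/\varepsilon$, and the bit length of the data.
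\end{theorem}

After a truncation of the tails, this covers the Gaussian and Laguerre weights and the weights $e^{-nV}$ with $V$ a confining polynomial, also when restricted to a finite union of intervals; see Remark~\ref{rem:classical}. Since the error is relative, the result includes the level density beyond the soft edge and gap probabilities as small as $e^{-cn^2}$.

The method also yields a formula of polynomial size for the joint density itself, as an approximate matrix product. This is Theorem~\ref{thm:mps} in the appendix.

The exponent in Theorem~\ref{thm:main} is large, and we make no claim about practical efficiency. The cost is polynomial in $1/\varepsilon$, whereas the determinant and Pfaffian formulae give a cost polynomial in $\log(1/\varepsilon)$. Our results concern finite $n$ and do not bear on the form of the asymptotic expansions conjectured in \cite{B2}.

\subsection{The method}
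Superposing two configurations and splitting the result into its odd and even levels leaves the product of the weights unchanged. In Section~\ref{sect:rigidity} we show that it increases the product of the Vandermonde determinants by an explicit energy. A discrete Pr\'ekopa--Leindler inequality \cite{HKS,KL} turns this into a concentration bound that is uniform in the weight.

In Section~\ref{sect:labels} we use that bound to restrict the sum to \emph{regular} configurations. On a dyadic interval, they fall into polynomially many classes. In Section~\ref{sect:interaction} we show that, within a class, the interaction with the levels outside the interval is an inner product of vectors of polynomially bounded length. Each class can therefore be replaced by polynomially many representatives, and this gives the algorithm of Section~\ref{sect:algorithm}. Section~\ref{sect:consequences} derives the remaining assertions.

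Several ideas come from elsewhere. That alternation lowers a convex repulsive energy is familiar from one-dimensional Wigner lattices \cite{Hubbard}. Dynamic programming on a shifted dyadic dissection follows Arora \cite{Arora}. The representatives are chosen by the greedy form of Maurey's lemma \cite{Jones,Pisier}. The inner product is an instance of the reflection positivity of the free field, whose Fock space was used by Cirac and Sierra \cite{CS} to write Vandermonde powers as products of infinite matrices.

\section{Superposition, Decimation, and Rigidity}\label{sect:rigidity}

\subsection{Conventions}
Let $X$ consist of $M\ge2$ sites. A \emph{configuration} is an $n$-element subset $A\subset X$. Its probability is denoted by $\pi(A)$ and its counting function by $N_A$. We identify finite sets with their counting measures, and for disjoint sets we put
\[
W(A,B)=\prod_{x\in A,\,y\in B}|x-y|^\beta .
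\]
The letter $C$ denotes absolute constants, and $f_J$ is the mean of $f$ over an interval $J$.

Given a shift $s$, the \emph{dyadic intervals} are the intervals $s+2^{-k}[i,i+1)$ with $i,k\in\Z$. For a dyadic interval $J$, let $J'$ be its right neighbor of the same length, and put
\[
\nabla_Jf=f_{J'}-f_J .
\]

\subsection{The gain from decimation}
Given two configurations $A$ and $B$, list their $2n$ levels in increasing order, with multiplicity. Let $A_{\rm o}$ and $A_{\rm e}$ consist of the levels with odd and with even index. A double level has consecutive indices, so $A_{\rm o}$ and $A_{\rm e}$ are configurations, and
\begin{equation}\label{eq:oddeven}
N_{A_{\rm o}}=\Big\lceil\frac{N_A+N_B}2\Big\rceil,\qquad
N_{A_{\rm e}}=\Big\lfloor\frac{N_A+N_B}2\Big\rfloor .
\end{equation}

\begin{lemma}\label{lem:gain}
With $d=N_A-N_B$, we have
\begin{equation}\label{eq:gain}
\log\frac{\pi(A_{\rm o})\pi(A_{\rm e})}{\pi(A)\pi(B)}
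=\frac\beta4\iint_{x<y}\frac{(d(x)-d(y))^2-\llbracket d(x)-d(y)\text{\rm\ is odd}\rrbracket}{(x-y)^2}\,dx\,dy,
\end{equation}
and the integrand is nonnegative.
\end{lemma}

\begin{proof}
For $\delta>0$ let $v(t)=-\log(|t|+\delta)$ and $\mathcal E(\nu)=\iint v(x-y)\,\nu(dx)\nu(dy)$. As a distribution, $v''$ is the function $(|t|+\delta)^{-2}$ minus a point mass of size $2/\delta$ at the origin. If $\nu$ has total mass zero and compactly supported primitive $d$, two integrations by parts therefore give
\[
\mathcal E(\nu)=\iint_{x<y}\frac{(d(x)-d(y))^2}{(y-x+\delta)^2}\,dx\,dy .
\]
We have $\mathcal E(A)=-2\log|\Delta(A)|-n\log\delta+o(1)$ as $\delta\to0$. Since $A+B=A_{\rm o}+A_{\rm e}$, the weights cancel on the left of \eqref{eq:gain}. By the parallelogram law, the left side is thus the limit of
\[
\frac\beta4\big(\mathcal E(A-B)-\mathcal E(A_{\rm o}-A_{\rm e})\big).
\]
By \eqref{eq:oddeven}, the primitive of $A_{\rm o}-A_{\rm e}$ is $\llbracket d\text{ is odd}\rrbracket$. This gives the numerator in \eqref{eq:gain}, which is nonnegative because $d$ is integer valued. Monotone convergence as $\delta\to0$ finishes the proof.
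\end{proof}

\subsection{Concentration for arbitrary weights}
We use the following inequality of Klartag and Lehec \cite{KL}, in the multivariate form of Halikias, Klartag, and Slomka \cite[Theorem~1.2]{HKS}. If $f_1,\ldots,f_4:\Z^M\to[0,\infty)$ satisfy
\[
f_1(a)f_2(b)\le f_3\Big(\Big\lfloor\frac{a+b}2\Big\rfloor\Big)f_4\Big(\Big\lceil\frac{a+b}2\Big\rceil\Big)\qquad(a,b\in\Z^M),
\]
with rounding in each coordinate, then
\begin{equation}\label{eq:PL}
\Big(\sum f_1\Big)\Big(\sum f_2\Big)\le\Big(\sum f_3\Big)\Big(\sum f_4\Big).
\end{equation}
We regard a function of $A$ as a function of the vector $(N_A(x))_{x\in X}$, extended by zero to $\Z^M$. By \eqref{eq:oddeven}, the two roundings correspond to $A_{\rm e}$ and $A_{\rm o}$.

\begin{corollary}\label{cor:logconcave}
For each $x$, the sequence $p_k=\prob(N(x)=k)$ is log-concave and has no internal zeros.
\end{corollary}

\begin{proof}
Restrict $\pi$ to the events that $N(x)$ equals $k$, $l$, $\lfloor(k+l)/2\rfloor$, and $\lceil(k+l)/2\rceil$. By Lemma~\ref{lem:gain}, the inequality \eqref{eq:PL} applies and gives $p_kp_l\le p_{\lfloor(k+l)/2\rfloor}\,p_{\lceil(k+l)/2\rceil}$.
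\end{proof}

\begin{lemma}\label{lem:conc}
For every weight and every finite set $\mathcal F$ of dyadic intervals,
\begin{equation}\label{eq:conc}
\E\exp\Big(\frac\beta{48}\sum_{J\in\mathcal F}\big(\nabla_J(N-\bar N)\big)^2\Big)\le e^{(1+\beta)|\mathcal F|}.
\end{equation}
\end{lemma}

\begin{proof}
A pair $x<y$ lies in $J\times J'$ for at most one $J$ of each length, and only if $|J|>(y-x)/2$. Hence
\[
\sum_{J\in\mathcal F}\frac{\llbracket(x,y)\in J\times J'\rrbracket}{|J|^2}\le\frac6{(x-y)^2}.
\]
Put $\kappa=\beta/24$ and $Y(A)=(\nabla_J(N_A-\bar N))_{J\in\mathcal F}$. By the last inequality and Jensen's inequality on each square $J\times J'$, the right side of \eqref{eq:gain} is at least $\kappa|Y(A)-Y(B)|^2-\kappa|\mathcal F|$. Completing the square, we get for each $t\in\R^{\mathcal F}$
\[
\pi(A)e^{t\cdot Y(A)}\,\pi(B)e^{-t\cdot Y(B)}\le e^{|t|^2/(4\kappa)+\kappa|\mathcal F|}\,\pi(A_{\rm o})\pi(A_{\rm e}).
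\]
Now \eqref{eq:PL} and $\E e^{-t\cdot Y}\ge1$ imply $\E e^{t\cdot Y}\le e^{|t|^2/(4\kappa)+\kappa|\mathcal F|}$. Average this over a centered Gaussian vector $t$ whose coordinates are independent with variance $\kappa$. The result is $\E e^{\kappa|Y|^2/2}\le(\sqrt2\,e^\kappa)^{|\mathcal F|}$, which implies \eqref{eq:conc}.
\end{proof}

\section{Regular Configurations and Their Labels}\label{sect:labels}

\subsection{The tree}\label{sect:tree}
After an affine change of variables we have $X\subset[\frac13,\frac23]$. Let $D$ be the least integer such that distinct sites are more than $2^{-D}$ apart. For rational input, $D=O(L)$.

Let $K=4M(D+1)+1$, and let $T$ be an integer with $2^T>2K$. We choose the shift $s\in[0,\frac14]$ so that
\begin{equation}\label{eq:clear}
\dist(x,\,s+2^{-k}\Z)\ge2^{-k-T}\qquad(x\in X,\ 0\le k\le D).
\end{equation}
It can be found among the multiples of $1/K$ in $[0,\frac14]$. Indeed, $K$ is odd, so for these candidates the numbers $2^ks$ are distinct multiples of $1/K$ modulo $1$. Each pair $(x,k)$ thus excludes at most one candidate, and there are $M(D+1)+1$ candidates.

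A \emph{node} is a dyadic interval of length between $2^{-D}$ and $1$ that contains a site. There are at most $M(D+1)$ nodes. They form a tree with root $[s,s+1)$, whose leaves have length $2^{-D}$ and contain one site each. The left and right halves of an interval $I$ are denoted by $I_-$ and $I_+$.

The \emph{left spine} of a node $I$ consists of the nodes contained in $I$ that share its left endpoint, including $I$ itself. The \emph{right spine} is defined in the same way. By \eqref{eq:clear}, a spine has at most $T+1$ members.

\subsection{Local data}
A \emph{reference density} is a signed measure $\sigma$ on $X$ of total mass $n$, with values $-1\le\sigma(x)\le2$. We call it \emph{accurate} for the weight $w$ if $\sum_x|\sigma(x)-\rho(x)|\le1$. Fix a reference density. For any $A\subset X$ put
\[
d(x)=(A-\sigma)\big((-\infty,x]\big).
\]
To each node $I=[y_0,y_1)$ we attach five numbers, which depend on $A$ only through $A\cap I$. For a dyadic interval that contains no site, all five are defined to be zero.

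The first is $m(I)=(A-\sigma)(I)$. The second, $q(I)$, is obtained by rounding down to a multiple of $1/(D+1)$ the number
\[
\begin{cases}
d_I-d(y_0)&\text{if $I$ is a leaf},\\[1mm]
\tfrac12\big(q(I_-)+q(I_+)+m(I_-)\big)&\text{otherwise}.
\end{cases}
\]
Without rounding, the recursion would give $d_I-d(y_0)$ at every node. The accumulated error is at most $1$. Thus the integers $a(I)=\lfloor q(I)\rfloor$ and $b(I)=\lfloor q(I)-m(I)\rfloor$ satisfy
\begin{equation}\label{eq:ab}
|a(I)-(d_I-d(y_0))|\le2,\qquad|b(I)-(d_I-d(y_1))|\le2 .
\end{equation}
In particular, for each dyadic interval $J$ with $2^{-D}\le|J|\le1$,
\begin{equation}\label{eq:nabla}
|a(J')-b(J)-\nabla_Jd|\le4 .
\end{equation}
Finally, we put $e(I)=1$ at a leaf, and at the other nodes
\begin{equation}\label{eq:e}
e(I)=1+\big(a(I_+)-b(I_-)\big)^2+\Big\lceil\frac{e(I_-)+e(I_+)}3\Big\rceil .
\end{equation}

The integer $e(I)$ controls $d$ in a weak norm. For any bounded interval $J$, define the seminorm
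\[
\osc_Jf=\frac1{|J|}\sup_{t\in J}\Big|\int_{J\cap(-\infty,t]}(f-f_J)\,dx\Big| .
\]
The following estimates are immediate from the definition:
\begin{subequations}
\begin{align}
\osc_Jf&\le\tfrac12\max_\pm\osc_{J_\pm}f+\tfrac14|f_{J_+}-f_{J_-}|,\label{eq:osc1}\\
\osc_Jf+|f_J-f_U|&\le6\,\frac{|U|}{|J|}\osc_Uf&&\text{if }J\subset U,\label{eq:osc2}\\
\osc_Uf&\le4\,\frac{|J|}{|U|}\big(\osc_Jf+|f_J|\big)&&\text{if $f=0$ outside $J$}.\label{eq:osc3}
\end{align}
\end{subequations}
We claim that
\begin{equation}\label{eq:osce}
\osc_Id\le10\sqrt{e(I)}
\end{equation}
at every node. On a leaf, $d$ has a single jump of size at most $2$, so the claim holds there. At the other nodes, induction together with \eqref{eq:nabla}, \eqref{eq:e}, and \eqref{eq:osc1} gives
\[
\osc_Id\le5\sqrt{3e(I)}+\tfrac14\big(\sqrt{e(I)}+4\big)\le10\sqrt{e(I)}.
\]

\subsection{Labels and tests}
The \emph{label} of $A$ at a node $I$ consists of
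\[
|A\cap I|,\qquad q(I),\qquad\big(a(J),e(J)\big)_{J\in\text{left spine}},\qquad\big(b(J),e(J)\big)_{J\in\text{right spine}} .
\]
Put $H=C_0(1+1/\beta)T$, rounded up to an integer, where the absolute constant $C_0\ge1$ is chosen in Lemma~\ref{lem:regular}. We say that $A$ \emph{passes the tests} at $I$ if
\begin{subequations}\label{eq:tests}
\begin{align}
\sum_{J\in\mathcal S}e(J)&\le H&&\text{for both spines $\mathcal S$ of $I$},\label{eq:test1}\\
\sum_J\big(a(J')-b(J)\big)^2&\le H&&\text{for the midpoint $y$ of $I$}.\label{eq:test2}
\end{align}
\end{subequations}
The second sum is over the dyadic intervals $J$ with right endpoint $y$ and $2^{-D}\le|J|\le1$. At the root, we also require \eqref{eq:test2} when $y$ is either endpoint. By \eqref{eq:clear}, each of these sums has at most $T+1$ terms in which $J\cup J'$ contains a site, and the other terms vanish.

We call $A$ \emph{regular in $I$} if it passes the tests at all nodes contained in $I$, and \emph{regular} if it is regular in the root.

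\begin{lemma}\label{lem:labels}
\hfill
\begin{itemize}
\item[(a)] Let $A_1,A_2\subset X\cap I$ be regular in $I$, with the same label at $I$, and let $B\subset X\setminus I$. Then $A_1\cup B$ is regular if and only if $A_2\cup B$ is.
\item[(b)] The sets that are regular in $I$ have at most $e^{CH}$ different labels at $I$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) At a node that is not a leaf, the label and the outcome of the tests are determined by the labels at its children. The two unions have the same data at every node disjoint from $I$, and the same label at $I$. Hence they have the same labels and outcomes at all ancestors of $I$.

(b) There are at most $M+1$ values of $|A\cap I|$ and $CM(D+1)$ values of $q(I)$. Both counts are at most $e^{CT}$, and the two values determine $a(I)$ and $b(I)$. Along a spine, the $e(J)$ are positive integers with sum at most $H$, which leaves at most $2^H$ possibilities. Along the left spine, \eqref{eq:ab}--\eqref{eq:e} give
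\[
|a(J_-)-a(J)|\le\tfrac12|d_{J_+}-d_{J_-}|+4\le7\sqrt{e(J)}.
\]
For given $e(J)$, there are thus at most $\prod_J15\,e(J)\le e^{3H}$ sequences $a(J)$. The right spine is treated in the same way.
\end{proof}

\begin{lemma}\label{lem:regular}
If $C_0$ is large enough and $\sigma$ is accurate for $w$, then a random configuration is regular with probability at least $1-e^{-T}$.
\end{lemma}

\begin{proof}
Write $Y_J=\nabla_J(N-\bar N)$. Accuracy gives $|d-(N-\bar N)|\le1$, so that by \eqref{eq:nabla}
\[
\big(a(J')-b(J)\big)^2\le2Y_J^2+72 .
\]
Apply \eqref{eq:conc} to the at most $T+1$ relevant intervals in \eqref{eq:test2}. By Markov's inequality, that test fails with probability at most $e^{-2T}$ if $C_0$ is large.

Now let $\mathcal S$ be a spine. Let $Q_j$ be the sum of $Y_{J_-}^2$ over the nodes $J$ that are not leaves and lie exactly $j$ generations below a member of $\mathcal S$. There are at most $2^j(T+1)$ such nodes. None is counted twice, since the members of $\mathcal S$ have different lengths. Iterating \eqref{eq:e} and using $\sum_j(2/3)^j<\infty$, we find
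\[
\sum_{J\in\mathcal S}e(J)\le CT+C\sum_{j\ge0}\theta_jQ_j,\qquad\theta_j=\tfrac23\,3^{-j}.
\]
Since $\sum_j\theta_j=1$, H\"older's inequality and \eqref{eq:conc} give
\[
\E\exp\Big(\frac\beta{48}\sum_j\theta_jQ_j\Big)\le\prod_j\big(\E e^{\beta Q_j/48}\big)^{\theta_j}\le e^{2(1+\beta)(T+1)} .
\]
Hence \eqref{eq:test1} also fails with probability at most $e^{-2T}$ if $C_0$ is large. Altogether there are at most $3M(D+1)+2\le e^T$ tests.
\end{proof}

\section{The Interaction Across the Boundary of a Node}\label{sect:interaction}

\subsection{An inner product}
Fix a node $I=[y_0,y_1)$ and put
\[
u(x)=\log\Big|\frac{x-y_0}{y_1-x}\Big|,\qquad g(x)=\Big(\frac{2\,|x-y_0|\,|y_1-x|}{|I|}\Big)^{1/2}.
\]
The fraction $(x-y_0)/(y_1-x)$ is positive at the sites in $I$ and negative at the others. Subtracting its values at two sites, we obtain
\begin{equation}\label{eq:cosh}
|x-y|=g(x)g(y)\cosh\frac{u(x)-u(y)}2\qquad(x\in X\cap I,\ y\in X\setminus I).
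\end{equation}
For signed measures on $X$ we define the symmetric bilinear form
\[
\langle\nu_1,\nu_2\rangle=-\iint\log\cosh\frac{u(x)-u(y)}2\;\nu_1(dx)\,\nu_2(dy).
\]
We write $U(y,r)=[y-r,y+r)$.

\begin{lemma}\label{lem:norm}
Let $\nu$ have total mass zero, and let $d(x)=\nu((-\infty,x])$. Then
\begin{equation}\label{eq:norm}
0\le\langle\nu,\nu\rangle\le C\sum_{y\in\{y_0,y_1\}}\ \sum_{r\in2^{\Z}}\min\Big(1,\frac{|I|}r\Big)\big(\osc_{U(y,r)}d\big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The function $F(t)=\nu\{x:u(x)\le t\}$ has compact support. Two integrations by parts give
\[
\langle\nu,\nu\rangle=\iint k(t-t')F(t)F(t')\,dt\,dt',\qquad k(t)=\frac1{4\cosh^2(t/2)}.
\]
Let $\phi(t)=1/(2\cosh^2t)$, which is the derivative of $\Phi(t)=1/(1+e^{-2t})$. With $z=\pi\lambda/2$, the Fourier transforms of $k$ and $\phi$ satisfy
\[
0<\hat k(\lambda)=\frac z{\sinh z\cosh z}\le\frac{z^2}{\sinh^2z}=\hat\phi(\lambda)^2 .
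\]
By Parseval's identity,
\begin{equation}\label{eq:parseval}
0\le\langle\nu,\nu\rangle\le\int_\R(\phi*F)(t)^2\,dt=\int_\R\Big(\int f_t\,d\nu\Big)^2dt,\qquad f_t(x)=\Phi(t-u(x)).
\end{equation}
Interchanging the endpoints replaces $f_t$ by $1-f_{-t}$. Since $\nu$ has mass zero, it suffices to bound the part $t\le0$ of the integral by the terms of \eqref{eq:norm} with $y=y_0$. By scaling we may take $I=[0,1)$. With $\tau=e^t\le1$,
\[
f_t(x)=\frac{\tau^2(1-x)^2}{\tau^2(1-x)^2+x^2},\qquad
f_t'(x)=-\frac{2\tau^2x(1-x)}{(\tau^2(1-x)^2+x^2)^2}.
\]
We have $\tau|1-x|\le\tau+|x|$ and $(\tau+|x|)^2\le5(\tau^2(1-x)^2+x^2)$. Therefore
\begin{equation}\label{eq:ft}
|f_t'(x)|\le\frac{C\tau}{(\tau+|x|)^2},\qquad|f_t''(x)|\le\frac{C\tau}{(\tau+|x|)^3},\qquad\int_\R f_t'\,dx=0 .
\end{equation}

Choose $r\in2^\Z$ with $r/2<\tau\le r$. Put $U_j=U(0,2^jr)$ and $G(x)=\int_0^x(d(y)-d_{U_0})\,dy$. By \eqref{eq:osc2},
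\[
|G(x)|\le C\,2^jr\sum_{i=0}^j\osc_{U_i}d\qquad(x\in U_j).
\]
As $G$ grows at most linearly, \eqref{eq:ft} permits two integrations by parts without boundary terms. Splitting the resulting integral over $U_0$ and the sets $U_j\setminus U_{j-1}$, we get
\[
\Big|\int f_t\,d\nu\Big|=\Big|\int_\R f_t''\,G\,dx\Big|\le C\sum_{j\ge0}2^{-j}\osc_{U_j}d .
\]
By the Cauchy--Schwarz inequality, the square of the right side is at most $C\sum_j2^{-j}(\osc_{U_j}d)^2$. Each dyadic $r\le1$ corresponds to a $t$-interval of length $\log2$. Summing over $r$ in \eqref{eq:parseval} gives \eqref{eq:norm}.
\end{proof}

Thus $\|\nu\|=\langle\nu,\nu\rangle^{1/2}$ is a seminorm on the measures of mass zero.

\begin{lemma}\label{lem:bounded}
There is an absolute constant $C_1$ such that, with $\Gamma=C_1H$:
\begin{itemize}
\item[(a)] $\|A-\sigma\|^2\le\Gamma$ for every regular configuration $A$;
\item[(b)] $\|A_1-A_2\|^2\le\Gamma$ whenever $A_1,A_2\subset X\cap I$ are regular in $I$ and have the same label at $I$.
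\end{itemize}
\end{lemma}

\begin{proof}
We estimate the terms of \eqref{eq:norm} for an endpoint $y$ of $I$. By \eqref{eq:clear}, those with $r<2^{-T}|I|$ vanish. If $r<2^{-D}$, then $U(y,r)$ contains at most one site, and the term is bounded by $C$. These two ranges contribute at most $CT$ in both cases. We may therefore assume $r\ge\max(2^{-D},2^{-T}|I|)$.

(a) By \eqref{eq:nabla}, \eqref{eq:osc1}, and \eqref{eq:osce}, each dyadic interval $J$ with $2^{-D}\le|J|\le1$ satisfies
\begin{equation}\label{eq:pair}
\big(\osc_{J\cup J'}d\big)^2\le C\Big(e(J)+e(J')+\big(a(J')-b(J)\big)^2\Big).
\end{equation}
Both sides vanish if $J\cup J'$ contains no site. Otherwise the common endpoint of $J$ and $J'$ is the midpoint of a node or an endpoint of the root. The last term of \eqref{eq:pair} then occurs in one of the tests \eqref{eq:test2}. In particular, the right side is always at most $CH$.

For $r\le|I|$, the interval $U(y,r)$ is of the form $J\cup J'$. The nodes occurring as $J$ lie on one spine, and those occurring as $J'$ lie on another. By \eqref{eq:tests}, these terms sum to at most $CH$.

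For $|I|<r\le\frac12$, the interval $U(y,r)$ is contained in some $J\cup J'$ with $|J|=2r$. By \eqref{eq:osc2} and \eqref{eq:pair}, its squared oscillation is at most $CH$. For $r\ge1$ the same bound follows from \eqref{eq:osc3} applied to the root. Indeed, $d$ vanishes outside the root, and its mean over the root is at most $\sqrt H+2$ in absolute value, by \eqref{eq:ab} and the test at the left endpoint. The factors $|I|/r$ with $r>|I|$ sum to $1$, which proves (a).

(b) Let $d_1,d_2$ be the functions $d$ belonging to $A_1,A_2$. Since $|A_1|=|A_2|$, the primitive $d_1-d_2$ of $A_1-A_2$ vanishes outside $I$ and at both endpoints. For a node $J$ on either spine, the equality of the labels, \eqref{eq:ab}, and \eqref{eq:osce} give
\[
|(d_1-d_2)_J|\le4,\qquad\osc_J(d_1-d_2)\le20\sqrt{e(J)} .
\]
For $r\le|I|$, the function $d_1-d_2$ vanishes on the outer half of $U(y,r)$. Either it also vanishes on the inner half, or the inner half is such a node $J$. By \eqref{eq:osc1} and \eqref{eq:test1}, these terms sum to at most $CH$. For $r>|I|$, the squared oscillation is at most $CH$ by \eqref{eq:osc3} with $J=I$. We conclude as in (a).
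\end{proof}

\subsection{Compression}
Let $A_1,A_2,\ldots\subset X\cap I$ be a finite list of sets that are regular in $I$ and share a label, with $|A_1|\le n$. Call $B\subset X\setminus I$ \emph{compatible} if $A_1\cup B$ is a regular configuration. By Lemma~\ref{lem:labels}(a), this property depends on $A_1$ only through its label.

For compatible $B$, put $c_i=A_i-A_1$ and $\nu=A_1+B-\sigma$. These measures have mass zero, and
\[
\langle A_i,B\rangle=\langle A_1,B\rangle+\langle c_i,\sigma-A_1\rangle+\langle c_i,\nu\rangle .
\]
Together with \eqref{eq:cosh} and Lemma~\ref{lem:bounded}, this gives the factorization
\begin{equation}\label{eq:factor}
W(A_i,B)=F_i\,G(B)\,e^{-\beta\langle c_i,\nu\rangle},\qquad\|c_i\|^2\le\Gamma,\quad\|\nu\|^2\le\Gamma .
\end{equation}
Here $G(B)>0$ does not depend on $i$, and
\[
F_i=e^{-\beta\langle c_i,\sigma-A_1\rangle}\prod_{x\in A_i}g(x)^{\beta(n-|A_1|)}
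\]
does not depend on $B$.

\begin{theorem}\label{thm:compress}
Let the sets $A_i$ carry masses $\mu_i>0$, and let $0<\eta<1$. There are masses $\mu_i'\ge0$, of which at most $R=\lceil2e^{4\beta\Gamma}\eta^{-2}\rceil$ are nonzero, such that
\[
\Big|\sum_i\mu_i'\,W(A_i,B)-\sum_i\mu_i\,W(A_i,B)\Big|\le\eta\sum_i\mu_i\,W(A_i,B)
\]
for all compatible $B$ simultaneously. They can be computed deterministically, with a number of operations polynomial in $M$, $R$, and the length of the list.
\end{theorem}

\begin{proof}
The exponential of a positive semidefinite kernel is positive semidefinite. By Lemma~\ref{lem:norm}, there is therefore a map $\Psi$ from the measures of mass zero to a real Hilbert space with
\[
\Psi(\nu_1)\cdot\Psi(\nu_2)=e^{\beta\langle\nu_1,\nu_2\rangle}.
\]
Put $S=\sum_i\mu_iF_i$ and $p_i=\mu_iF_i/S$. Let $v_i=\Psi(c_i)$ and $\bar v=\sum_ip_iv_i$. Since $|v_i|^2\le e^{\beta\Gamma}$, every vector $z$ satisfies
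\[
\sum_ip_i\,|z+v_i-\bar v|^2\le|z|^2+e^{\beta\Gamma}.
\]
We choose indices $i_1,\ldots,i_R$ one after the other, with repetition allowed. At step $l$ we minimize $|\sum_{j\le l}(v_{i_j}-\bar v)|^2$ over $i_l$, up to an additive error of $1$. This requires only the explicit numbers $p_i$ and $e^{\beta\langle c_i,c_j\rangle}$. Each step increases the squared norm by at most $2e^{\beta\Gamma}$. If $p_i'$ is the relative frequency of $i$ among the chosen indices, it follows that
\[
\Big|\sum_i(p_i'-p_i)v_i\Big|^2\le2e^{\beta\Gamma}/R .
\]
Taking the inner product with $\Psi(-\nu)$, we obtain
\[
\Big|\sum_i(p_i'-p_i)e^{-\beta\langle c_i,\nu\rangle}\Big|
\le e^{\beta\Gamma}\sqrt{2/R}\le\eta\,e^{-\beta\Gamma}\le\eta\sum_ip_ie^{-\beta\langle c_i,\nu\rangle}.
\]
The last step uses $|\langle c_i,\nu\rangle|\le\Gamma$. By \eqref{eq:factor}, the masses $\mu_i'=Sp_i'/F_i$ have the required property.
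\end{proof}

\section{Evaluation of the Partition Function}\label{sect:algorithm}

\subsection{The sum over regular configurations}
Given a reference density $\sigma$, let $Z^\sigma(w)$ be the part of the sum $Z_n(w)$ that comes from the regular configurations.

\begin{theorem}\label{thm:regsum}
For a rational reference density $\sigma$, accurate or not, $Z^\sigma(w)$ can be computed deterministically to relative error $\varepsilon$. The time is polynomial in $1/\varepsilon$, in $e^{(\beta+1/\beta)T}$, and in the bit length of $X$, $w$, and $\sigma$.
\end{theorem}

\begin{proof}
Working from the leaves to the root, we construct for each node $I$ a list of subsets of $X\cap I$ with positive masses. All sets on the list are regular in $I$. At a leaf with site $x$, the list consists of $\emptyset$ with mass $1$ and $\{x\}$ with mass $w(x)$. A half that contains no site is given the list consisting of $\emptyset$ with mass $1$. At every other node we perform two steps, with $\eta=\varepsilon/(8M(D+1))$.
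\begin{itemize}
\item[1.] \emph{Merge.} For each pair of entries $(A_-,\mu_-)$ and $(A_+,\mu_+)$ from the lists of the two halves, form $A_-\cup A_+$ with mass $\mu_-\mu_+W(A_-,A_+)$. Discard it if it has more than $n$ elements or fails a test at $I$.
\item[2.] \emph{Compress.} Unless $I$ is the root, sort the entries by their label at $I$, apply Theorem~\ref{thm:compress} to each class, and delete the entries of mass zero.
\end{itemize}
The output is the total mass of the $n$-element sets on the list of the root.

To prove correctness, consider at any stage the nodes $I_1,\ldots,I_k$ whose lists have been constructed but not yet merged. They are disjoint and cover $X$. Let
\[
\mathcal Z=\sum\ \prod_{j}\mu_j\prod_{j<l}W(A_j,A_l),
\]
where the sum is over all choices of one entry $(A_j,\mu_j)$ from each list such that $A_1\cup\cdots\cup A_k$ is a regular configuration. At the start $\mathcal Z=Z^\sigma(w)$, and at the end $\mathcal Z$ is the output.

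A merge does not change $\mathcal Z$. To see the effect of a compression at $I_1$, fix a label at $I_1$ and fix the entries of the other lists, with union $B$. If $B$ is not compatible with the label, these terms are absent from $\mathcal Z$ both before and after the compression, by Lemma~\ref{lem:labels}(a). If $B$ is compatible, Theorem~\ref{thm:compress} shows that their sum changes by a factor in $[1-\eta,1+\eta]$. All terms are nonnegative, so $\mathcal Z$ changes by such a factor too. We may also round the masses to relative error $\eta$ after each of the two steps, with the same effect. As there are at most $M(D+1)$ nodes, the total relative error is less than $\varepsilon$.

By Lemma~\ref{lem:labels}(b), a compressed list has at most
\[
e^{CH}R\le e^{C(\beta+1/\beta)T}\eta^{-2}
\]
entries, and a merged list has at most the square of that number. Labels and tests are computed exactly in rational arithmetic. By \eqref{eq:clear}, the logarithms of all factors $W$ and $F_i$ are polynomially bounded. Each node adds a polynomially bounded amount to the logarithm of a mass. Thus polynomially many bits suffice for all evaluations in Theorem~\ref{thm:compress}, including the approximate minimization.
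\end{proof}

\subsection{Finding a reference density}
To pass from $Z^\sigma(w)$ to $Z_n(w)$ we need an accurate reference density. We obtain it by continuation from a weight for which the level density is known.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We may assume $\varepsilon\le1/(20M)$. Choose $T=O(\log(L/\varepsilon))$ with $2^T>2K$ and $6e^{-T}\le\varepsilon/2$. Fix a configuration $A_0$, and for integers $t\ge0$ put
\[
w_t(x)=w(x)\,(1+1/n)^{t\llbracket x\in A_0\rrbracket}.
\]
The logarithm of the ratio of any two terms of $Z_n(w)$ is bounded by a polynomial in $L$, and there are at most $2^M$ terms. Hence there is an explicit $t_0$, polynomial in $L$, such that $A_0$ has probability at least $1-1/(2n)$ under $w_{t_0}$. Then $\sigma=A_0$ is accurate for $w_{t_0}$.

Suppose that $\sigma$ is accurate for $w_{t+1}$. Let $w_t^x$ be obtained from $w_t$ by doubling its value at the site $x$. Passing from $w_{t+1}$ to $w_t$ or to $w_t^x$ increases the probability of any event by a factor of at most $2e<6$. By Lemma~\ref{lem:regular}, the irregular configurations have probability at most $\varepsilon/2$ under each of these weights. Theorem~\ref{thm:regsum}, applied with $\varepsilon/2$, therefore gives $Z_n(w_t)$ and all $Z_n(w_t^x)$ to relative error $\varepsilon$.

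The level density for $w_t$ equals $Z_n(w_t^x)/Z_n(w_t)-1$, so we know it to absolute error $6\varepsilon$ at each site. Round these values to multiples of $1/(10M)$ and correct the total mass at one site. The sum of the absolute errors is then at most $2(6M\varepsilon+\frac1{10})<1$. We have thus constructed an accurate reference density for $w_t$. After $t_0$ such steps we have computed $Z_n(w_0)=Z_n(w)$, and the cost is as asserted.
\end{proof}

\section{Level Densities, Gap Probabilities, and Sampling}\label{sect:consequences}

\subsection{Discrete weights}
Changing all values of a weight by relative errors of at most $\eta$ changes $Z_n$ by a factor between $(1-\eta)^n$ and $(1+\eta)^n$. Theorem~\ref{thm:main}(a) therefore applies to weights such as $|x-\cdot\,|^\beta w$, after rounding them and deleting the sites where they vanish. We put $Z_0=1$, and $Z_n=0$ if fewer than $n$ sites remain.

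\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The level density, the correlation functions, and the probability that a set is empty are explicit multiples of ratios of partition functions, as in \eqref{eq:ratios}. It remains to treat $p_k=\prob(N(x)=k)$.

Append to each label the number of elements of $A\cap I$ that are at most $x$. This multiplies the number of labels by at most $M+1$. The proof of Theorem~\ref{thm:regsum} then applies to the part of $Z^\sigma(w)$ with $N(x)=k$. Using an accurate $\sigma$, we obtain $p_k$ to any prescribed absolute error $\eta$, in time polynomial in $L/\eta$.

To achieve a relative error, we first decide by counting sites whether $p_k>0$, and we assume that it is. Multiply the weight on $(-\infty,x]$ by $\lambda>0$. If $Z(\lambda)$ is the new partition function, the new probabilities are
\begin{equation}\label{eq:tilt}
p_j(\lambda)=\lambda^jp_j\,Z(1)/Z(\lambda).
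\end{equation}
By Corollary~\ref{cor:logconcave}, there is a $\lambda$ for which $k$ is a mode of this sequence. It can be taken to be $1$ or a ratio of two consecutive nonzero $p_j$, so $|\log\lambda|$ is polynomially bounded. Among polynomially many integer powers $\lambda$ of $1+1/n$, there is consequently one with $p_k(\lambda)\ge1/(e(n+1))$. We evaluate $p_k(\lambda)$ for all of them to absolute error $\varepsilon/(Cn)$ and select the largest result. Its relative error is at most $\varepsilon/4$ if $C$ is large. Part (a) and \eqref{eq:tilt} now give $p_k$ to relative error $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
We use the reduction of Jerrum, Valiant, and Vazirani \cite{JVV}. Decide the occupation of the sites one at a time. Given the earlier decisions, the total weights of the two alternatives are explicit multiples of partition functions on the remaining sites. Compute both to relative error $1/(10M)$ and choose in proportion to the results.

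This produces a configuration $A$ with a known probability $\hat\pi(A)$, which is within a factor $2$ of $\pi(A)$. Let $\hat Z$ be within a factor $2$ of $Z_n(w)$. Accept $A$ with probability
\[
\frac{|\Delta(A)|^\beta\prod_{x\in A}w(x)}{4\hat Z\,\hat\pi(A)}\in\Big[\frac1{16},1\Big],
\]
and start again otherwise. The accepted configuration has law $\pi$. Each random decision compares a uniform random number, generated bit by bit, with a number whose digits can be computed in polynomial time. This takes expected polynomial time.
\end{proof}

\subsection{Continuous weights}
The Vandermonde determinant is a polynomial of degree less than $n$ in each variable. A one-dimensional estimate therefore suffices for the discretization.

\begin{lemma}\label{lem:quad}
Let $0<\sup_Jw\le2\inf_Jw<\infty$ on a bounded interval $J$. Divide $J$ into $\ell$ equal cells, and let $x^*$ be the midpoint of the cell containing $x$. Then every real polynomial $p$ of degree less than $n$ satisfies
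\[
\int_J\big||p(x)|^\beta-|p(x^*)|^\beta\big|\,w(x)\,dx\le\frac{2^{\beta+4}n^3}\ell\int_J|p(x)|^\beta w(x)\,dx .
\]
\end{lemma}

\begin{proof}
Let $S=\sup_J|p|^\beta$. The function $|p|^\beta$ has at most $2n$ intervals of monotonicity, so its total variation on $J$ is at most $2nS$. The left side is therefore at most $2nS\,|J|\,\ell^{-1}\sup_Jw$. By Markov's inequality for the derivative of a polynomial, $|p|\ge\frac12\sup_J|p|$ on a subinterval of length $|J|/(4n^2)$. Hence
\begin{equation}\label{eq:nikolskii}
\int_J|p|^\beta w\,dx\ge\frac{S\,|J|\,\inf_Jw}{2^{\beta+2}n^2},
\end{equation}
and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Split the given intervals at the point $x$. Divide each of them into $\ell=\lceil2^{\beta+4}n^3/\eta\rceil$ cells, where $\eta=\varepsilon/(Cn)$. In the integrand $|\Delta(x_1,\ldots,x_n)|^\beta$, replace $x_j$ by $x_j^*$ for one $j$ after the other. By Lemma~\ref{lem:quad}, each replacement changes the integrand, in the $L^1$ norm with respect to $\prod_jw(x_j)\,dx_j$, by at most $\eta$ times its current integral. The total relative error in $L^1$ is at most $(1+\eta)^n-1$.

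The final integral is the one for a discrete ensemble. Its sites are the midpoints, and its weights are the integrals of $w$ over the cells. The same estimate holds if some variables are held fixed, if each variable is confined to one side of $x$, or if $w$ is multiplied by $1-\xi$ to the right of $x$. Thus all four quantities are reduced, with the required relative error, to those of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The $L^1$ estimate also gives a sampler. Draw a configuration of the discrete ensemble, and then draw each level within its cell according to $w$. The result is within $\varepsilon$ of the continuous ensemble in total variation.
\end{remark}

\begin{remark}\label{rem:classical}
Let $w$ be a fixed Hermite or Laguerre weight, or $e^{-nV}$ with a fixed confining polynomial $V$, all with rational parameters. The weight may be restricted to a finite union of intervals. Choose a bounded interval $J$ in its support, of length at least $2^{-L}$, on which $w$ is bounded below. Chebyshev's bound
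\[
|p(y)|\le\big(2+4\dist(y,J)/|J|\big)^n\sup_J|p|
\]
and \eqref{eq:nikolskii} show that the sets $|y|>R$ and, for the Laguerre weight, $0<y<2^{-R}$ contribute at most a fraction $\eta$ of $\int|p|^\beta w\,dy$. Here $R$ is polynomial in $n$, $L$, $\log(1/\eta)$, and the magnitude of the endpoints of $J$. These sets can be discarded one variable at a time. For $\prob(N(x)=k)$, one uses an interval $J$ on each side of $x$.

On the remaining set, $\log w$ has polynomially bounded variation. That set therefore splits into polynomially many intervals as required in Theorem~\ref{thm:cont}, and the integrals over the cells are supplied by the midpoint rule.
\end{remark}

\appendix

\section{Matrix Product Form of the Vandermonde Powers}

Let $x_1<\cdots<x_M$ be real sites with $M\ge2$, and let $\Lambda$ be the ratio of $x_M-x_1$ to the smallest gap. Let $f$ be a nowhere vanishing complex function on the sites. Identify a set $A$ of sites with its occupation numbers $(\alpha_1,\ldots,\alpha_M)\in\{0,1\}^M$, and consider the wave function
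\[
\psi(A)=\llbracket|A|=n\rrbracket\,|\Delta(A)|^{\beta/2}\prod_{x\in A}f(x).
\]
Its squared modulus is proportional to the ensemble with weight $w=|f|^2$.

\begin{theorem}\label{thm:mps}
For every $\beta>0$ and $0<\varepsilon<1$, there are matrices $G_j(0)$ and $G_j(1)$, $1\le j\le M$, with at most $(2\Lambda/\varepsilon)^{C(\beta+1/\beta)}$ rows and columns, such that
\[
\sum_A\big|\psi(A)-G_1(\alpha_1)\cdots G_M(\alpha_M)\big|^2\le\varepsilon^2\sum_A|\psi(A)|^2 .
\]
Here $G_1(\cdot)$ is a row and $G_M(\cdot)$ is a column. The bound does not depend on $f$ or $n$.
\end{theorem}

\begin{proof}
For $1\le k<M$, view $\psi$ as a matrix indexed by $(\alpha_1,\ldots,\alpha_k)$ and $(\alpha_{k+1},\ldots,\alpha_M)$. If each of these matrices is within $\delta$ of a matrix of rank at most $r$ in the Frobenius norm, then $\psi$ is within $\delta\sqrt{M-1}$ of a matrix product of size at most $r$ \cite[Theorem~2.2]{Oseledets}; see also \cite{VC}. It thus suffices to treat one $k$, with relative error $2\eta$, where $\eta=\varepsilon/(2M)$.

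Scale the sites so that $x_k=\frac12$ and $x_M-x_1=\frac16$. Then $D=O(\log2\Lambda)$ and $M\le\Lambda+1$. In Section~\ref{sect:tree}, take for $K$ the least odd integer exceeding $6\Lambda(M(D+1)+2)$. More than $M(D+1)$ multiples of $1/K$ lie in $(0,x_{k+1}-x_k)$, so the shift $s$ can be chosen in that interval. The left half $I$ of the root then contains exactly the first $k$ sites.

Take $\sigma=\rho$ and $T=O(\log(2\Lambda/\varepsilon))$ with $2^T>2K$ and $e^{-T}\le\eta^2$. By Lemma~\ref{lem:regular}, setting $\psi$ to zero on the irregular configurations causes a relative error of at most $\eta$.

Sort the nonzero rows by their label at $I$. By \eqref{eq:factor}, the block belonging to one label has, in its nonzero columns, the entries $e^{-\beta\langle c_i,\nu\rangle/2}$ up to a scaling of rows and columns. These entries are at least $e^{-\beta\Gamma/2}$. They are inner products among at most $2^{M+1}$ vectors of length at most $e^{\beta\Gamma/4}$. By the Johnson--Lindenstrauss lemma \cite{JL}, these vectors can be mapped to a space of dimension $CM\theta^{-2}$ so that each inner product changes by at most $\theta$ times the product of the lengths. With $\theta=\eta e^{-\beta\Gamma}$, every entry is reproduced to relative error $\eta$. Summing over the at most $e^{CH}$ labels, we obtain an approximation of rank at most $CM\eta^{-2}e^{CH+2\beta\Gamma}$, which satisfies the asserted bound.
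\end{proof}

\begin{remark}
Under the Cayley transform $z=(x-i)/(x+i)$ we have $|z-z'|=2|x-x'|/(|x+i|\,|x'+i|)$, so ensembles on the unit circle become ensembles on the line with a modified weight. For suitably rotated $M$-th roots of unity one has $\Lambda=O(M^2)$. Theorem~\ref{thm:mps} thus gives polynomial bond dimension for the spin chain wave functions of Cirac and Sierra \cite{CS}, among which $\beta=4$ is the ground state of the Haldane--Shastry chain.
\end{remark}

\end{document}
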